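\documentclass{amsart}

\usepackage[letterpaper,hmargin=1.4in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\add}{add}
\newcommand{\rep}{\mathbf{rep}}
\newcommand{\Top}{\mathbf{top}}
\newcommand{\set}{\mathbf{set}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\kk}{\Bbbk}

\title[Zero-dimensional homology over rooted trees: a short proof]{A short proof of the decomposition theorem for zero-dimensional persistent homology over rooted tree quivers}
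\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zero-dimensional homology turns a diagram of spaces indexed by a rooted tree into a linear representation of that tree.
Bindua, Br\"ustle, and Scoccola proved that the additive closure of these representations has finite type, that it consists of the direct sums of rooted tree modules, and that its indecomposables are Kinser's reduced representations.
We give a short proof, valid over every field, which quotes only the Krull--Schmidt theorem.
The main step is an extremal argument: from any non-trivial decomposition of a linearized tree, it reads off a branch that folds onto a sibling branch.
This replaces the recursive analysis of endomorphism rings.
We also recover the quadratic time bounds for computing the decomposition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
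Fix a field $\kk$ and a rooted tree quiver $Q$, that is, a finite tree with all edges directed towards one vertex.
Write $\Top$ for the category of spaces having finitely many path components.
This paper is about the full subcategory $\rep_{H_0}(Q) \subseteq \rep(Q)$ of representations isomorphic to $H_0(X;\kk)$ for some diagram $X : Q \to \Top$, and about its additive closure $\add(\rep_{H_0}(Q))$, obtained by passing to direct summands and finite direct sums.

\subsubsection*{Zero-dimensional homology over rooted trees}
Most rooted tree quivers are wild.
Nonetheless, Bindua, Br\"ustle, and Scoccola \cite{BBS} showed that $\add(\rep_{H_0}(Q))$ is of \emph{finite type}: it has finitely many indecomposables up to isomorphism.
They also described this category using the tree modules of Ringel \cite{Ri}, and identified its indecomposables with the reduced representations of Kinser \cite{K}.

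\subsubsection*{The elder rule and its converse}
A tree $T$ mapping to $Q$ spans a representation $\kk_T$.
If one branch of $T$ can be mapped into a sibling branch, then a change of basis splits it off as a summand; this is the elder rule.
The substance of the theorem is the converse: if no branch can be mapped in this way, then $\kk_T$ has no decomposition at all.
In \cite{BBS}, trees, representations, and morphisms are all built by recursive gluing, and the converse is approached by an induction along this construction, aimed at showing that the endomorphism ring of $\kk_T$ is local.

\subsection{Contributions}
We give a simpler proof of the following results of \cite{BBS}, whose lettering we keep.
The terms are defined in Section~\ref{section:background}.

\begin{theoremx}\label{theorem:A}
For every rooted tree quiver $Q$ and every $V \in \rep(Q)$:
\begin{enumerate}
\item $V$ lies in $\rep_{H_0}(Q)$ if and only if it is a finite direct sum of linearized rooted tree quivers over $Q$;
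\item $V$ lies in $\add(\rep_{H_0}(Q))$ if and only if it is a finite direct sum of rooted tree modules.
\end{enumerate}
\end{theoremx}

\begin{theoremx}\label{theorem:B}
Over a rooted tree quiver, each rooted tree module is a direct sum of reduced rooted tree modules.
\end{theoremx}

\begin{corollaryx}\label{corollary:C}
For every rooted tree quiver $Q$, the indecomposable objects of $\add(\rep_{H_0}(Q))$ are exactly the reduced rooted tree modules, and they fall into finitely many isomorphism classes.
\end{corollaryx}

The new step is the proof of the converse of the elder rule (Theorem~\ref{theorem:indecomposable}).
Given a decomposition of $\kk_T$, we project one suitably maximal vertex to the summand that vanishes at the root.
The resulting vector involves two siblings, and maximality forces the branch of one to map into the branch of the other.
Since this argument examines a single vector, it needs no description of the endomorphism ring and no knowledge of the decompositions of smaller trees.
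The elder rule, in turn, is applied directly at an arbitrary vertex of a forest, where it deletes one arrow.
So we need neither the gluing operations, nor the recursively defined linearization functor, nor the lemmas that carry a decomposition through a gluing \cite[Lemmas~4.4 and~4.5]{BBS}.

For completeness, we also recover the time bounds of \cite[Theorem~D]{BBS}, using a variant of the algorithms given there.
The three results above do not depend on this.

\begin{theoremx}\label{theorem:D}
Over a rooted tree quiver $Q$, one can compute the indecomposable summands of:
\begin{enumerate}
\item $\kk_T$, for $T$ a rooted tree quiver over $Q$, in $O(|T|^2)$ time;
\item $H_0(G,h)$, for $(G,h)$ a $Q$-filtered graph, in $O(|G|^2 + |G|\,|Q|)$ time.
\end{enumerate}
\end{theoremx}

The second bound is $O(|G|^2)$ under the convention $|Q| \in O(|G|)$, which is adopted in \cite[proof of Proposition~5.2]{BBS} by restricting $Q$ to the root and the values of $h$.

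\subsection{Other related work}
Apart from the extremal argument, the ingredients of Sections~\ref{section:proof-A1} and~\ref{section:proof-B} are known in some form; we prove all of them.
The preorder $\preceq$ and the recursive description of reduced trees come from Kinser \cite{K}, who first proved that reduced representations are indecomposable \cite[Corollary~19]{K}, within his theory of rank functors.
Lemma~\ref{lemma:support} is a vertexwise form of \cite[Theorem~18]{K} and \cite[Proposition~4.1]{BBS}, and Lemma~\ref{lemma:reduced} is a non-recursive form of \cite[Proposition~4.2]{BBS}.
The change of basis in the elder rule is that of \cite[Proposition~4.3]{BBS}.
Related splittings appear in \cite[Theorem~3.10]{Cu}, \cite[Theorem~3.8]{AK}, \cite[Lemma~3.5]{MK}, and, as reported in \cite{BBS,MK}, in the work of Katter and Mahrt \cite{KM}.
The reduction from spaces to sets, and the use of two copies of a tree to realize it as a summand, follow \cite{BBS}.
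Folding a dominated vertex is a familiar device for graph homomorphisms \cite{HN}.

Two other papers prove parts of the theorem by different methods.
Bauer, Botnan, Oppermann, and Steen \cite{BBOS} obtain finite type by a multiplicity-freeness argument that parallels the count in our proof of Corollary~\ref{corollary:C}; that argument does not identify the indecomposables.
Mishra and Kuber \cite[Theorem~A]{MK} characterize indecomposable rooted tree modules in the wider setting of zero-relation algebras, assuming $\operatorname{char} \kk \neq 2$.
They first find spanning sets for the spaces of morphisms, using the generalized graph maps of \cite{SK}.
The proof below uses no such spanning sets and no hypothesis on $\kk$.

\section{Background}
\label{section:background}

Quivers are finite and representations are finite dimensional.
We use the Krull--Schmidt theorem \cite[Chapter~II]{ARS}: each representation is a finite direct sum of indecomposables, which are unique up to order and isomorphism.

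\subsection{Rooted tree quivers and forests}
A \emph{rooted tree quiver} is a quiver whose underlying graph is a tree and which has exactly one sink, its \emph{root}.
Every other vertex $v$ is the source of exactly one arrow, whose target is the \emph{successor} $\suc(v)$.
The vertices with successor $v$ are its \emph{predecessors}, and form the set $\pred(v)$.
Two distinct vertices with the same successor are \emph{siblings}.
We write $v \leq w$ if there is a directed path from $v$ to $w$.
Such a path is unique, so diagrams indexed by the quiver and by this poset are the same thing.

From now on, $Q$ is a rooted tree quiver with root $\sigma$.

\begin{definition}
A \emph{forest over $Q$} is a disjoint union $F$ of rooted tree quivers, with a quiver morphism $f : F \to Q$.
The vertex $v$ \emph{lies over} $f(v)$.
A forest with one component is a \emph{tree over $Q$}.
A forest is \emph{root-preserving} if all its roots lie over $\sigma$.
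Morphisms of forests are quiver morphisms commuting with the maps to $Q$.
A tree over $Q$ is \emph{reduced} if it has no endomorphism besides the identity.
\end{definition}

If the root of a tree lies over $x$, then it is the only vertex over $x$, so every endomorphism fixes it.
In \cite{BBS}, such a tree is called a rooted tree quiver over $Q_{\leq x}$, the subquiver on the vertices $y \leq x$.
In particular, a \emph{rooted tree quiver over $Q$} is a root-preserving tree.

\subsection{The preorder on vertices}
The \emph{branch} $F_{\leq s}$ of a forest $F$ at a vertex $s$ is the tree formed by the vertices $v \leq s$.

\begin{definition}
For vertices $s,t$ of $F$, write $s \preceq t$ if some morphism $F_{\leq s} \to F_{\leq t}$ sends $s$ to $t$.
The vertex $s$ is \emph{dominated} if $s \preceq t$ for some sibling $t$ of $s$.
\end{definition}

Since morphisms compose, $\preceq$ is a preorder.
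The branches at the predecessors of $s$ are disjoint, so a morphism can be specified on each separately.
Hence
\begin{equation}\label{equation:preorder}
s \preceq t \iff
\begin{array}{l}
f(s) = f(t), \text{ and for each } s' \in \pred(s) \\
\text{there is } t' \in \pred(t) \text{ with } s' \preceq t'.
\end{array}
\tag{$*$}
\end{equation}

\subsection{Linearization and rooted tree modules}
We view $V \in \rep(Q)$ as the graded vector space $\bigoplus_x V_x$ with a single operator $\partial$, which is the structure map $V_x \to V_{\suc(x)}$ for $x \neq \sigma$ and is zero on $V_\sigma$.
Morphisms are then the graded linear maps commuting with $\partial$.

\begin{definition}
The \emph{linearization} $\kk_F \in \rep(Q)$ of a forest $F$ has the vertices of $F$ as a basis, graded by $f$, with $\partial v = 0$ if $v$ is a root and $\partial v = \suc(v)$ otherwise.
A vertex \emph{occurs} in a vector of $\kk_F$ if its coefficient is non-zero.
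A representation isomorphic to $\kk_T$, with $T$ a tree, is a \emph{linearized rooted tree quiver} if $T$ is root-preserving, and a \emph{reduced rooted tree module} if $T$ is reduced.
\end{definition}

Linearization takes disjoint unions to direct sums.

Given a homogeneous basis of $V \in \rep(Q)$, its \emph{coefficient quiver} has the basis vectors as vertices, and an arrow $b \to b'$ whenever $b'$ has non-zero coefficient in $\partial b$.
One calls $V$ a \emph{rooted tree module} if some coefficient quiver of $V$ is a rooted tree quiver.

\begin{lemma}\label{lemma:tree-modules}
Up to isomorphism, the rooted tree modules are the representations $\kk_T$ with $T$ a tree over $Q$.
\end{lemma}
\begin{proof}
The vertex basis of $\kk_T$ has coefficient quiver $T$.
Conversely, let a coefficient quiver $T$ of $V$ be a rooted tree quiver with root $\tau$.
The grading makes $T$ a tree over $Q$.
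We have $\partial \tau = 0$, and $\partial b = c_b\, \suc(b)$ with $c_b \neq 0$ for $b \neq \tau$.
Multiplying each $b$ by $\lambda_b$, where $\lambda_\tau = 1$ and $\lambda_b = \lambda_{\suc(b)}/c_b$, makes all these coefficients $1$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:A}(1)}
\label{section:proof-A1}

\begin{proof}[Proof of Theorem~\ref{theorem:A}(1)]
The vector space $H_0(X;\kk)$ is free on $\pi_0(X)$, naturally in $X$, and every diagram of finite sets is $\pi_0$ of a diagram of discrete spaces.
So $\rep_{H_0}(Q)$ consists of the representations obtained from diagrams $Y : Q \to \set$ of finite sets by taking free vector spaces.
Such a diagram is the same thing as a root-preserving forest $F$: the set $Y(x)$ is the set of vertices over $x$, and the maps of $Y$ are given by $\suc$.
The representation obtained from $Y$ is $\kk_F$, which is the direct sum of the linearizations of the components of $F$.
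\end{proof}

\section{Proofs of Theorem~\ref{theorem:B} and Theorem~\ref{theorem:A}(2)}
\label{section:proof-B}

We start by relating $\preceq$ to linear endomorphisms and to endomorphisms of trees.
Then come the elder rule and its converse, from which Theorem~\ref{theorem:B}, Corollary~\ref{corollary:C}, and Theorem~\ref{theorem:A}(2) follow.

\begin{lemma}\label{lemma:support}
Let $F$ be a forest over $Q$ and $\varphi$ an endomorphism of $\kk_F$.
If $s$ and $t$ are vertices and $t$ occurs in $\varphi(s)$, then $s \preceq t$.
\end{lemma}
\begin{proof}
We use induction on the size of $F_{\leq s}$.
As $\varphi$ is graded, $f(s) = f(t)$.
Let $s' \in \pred(s)$.
Since $t$ occurs in $\varphi(s) = \partial \varphi(s')$, some $t' \in \pred(t)$ occurs in $\varphi(s')$, and $s' \preceq t'$ by induction.
Now apply \eqref{equation:preorder}.
\end{proof}

\begin{lemma}\label{lemma:reduced}
A tree $T$ over $Q$ is reduced if and only if it has no dominated vertex.
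\end{lemma}
\begin{proof}
A morphism $T_{\leq s} \to T_{\leq t}$ sending $s$ to a sibling $t$ extends, by the identity outside $T_{\leq s}$, to an endomorphism of $T$ that moves $s$.
Conversely, let $g \neq \id$ be an endomorphism, and let $s$ be a vertex moved by $g$ that is closest to the root.
Then $s$ is not the root, and $g$ fixes $\suc(s)$.
So $g(s)$ is a sibling of $s$, and restricting $g$ shows that $s \preceq g(s)$.
\end{proof}

\begin{proposition}[Elder rule]\label{proposition:elder}
Let $s$ be a dominated vertex of a forest $F$ over $Q$, and let $F'$ be $F$ with the arrow out of $s$ deleted.
Then $\kk_F \cong \kk_{F'}$.
\end{proposition}
\begin{proof}
Let $g : F_{\leq s} \to F_{\leq t}$ send $s$ to a sibling $t$.
Put $\bar v = v - g(v)$ for $v \leq s$, and $\bar v = v$ for all other vertices.
The branches at $s$ and $t$ are disjoint, so the vectors $\bar v$ form a homogeneous basis of $\kk_F$.
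We have $\partial \bar s = \partial s - \partial t = 0$, and $\partial \bar v = 0$ for each root $v$ of $F$.
For any other vertex $v$, either both or neither of $v$ and $\suc(v)$ lie in $F_{\leq s}$, so $\partial \bar v = \overline{\suc(v)}$.
These are the equations defining $\kk_{F'}$.
\end{proof}

\begin{theorem}\label{theorem:indecomposable}
If $T$ is a reduced tree over $Q$, then $\kk_T$ is indecomposable.
\end{theorem}
\begin{proof}
Suppose that $\kk_T = M \oplus N$ with $M,N \neq 0$.
By Lemma~\ref{lemma:reduced}, it is enough to find a dominated vertex.
Let $\tau$ be the root of $T$.
The space $(\kk_T)_{f(\tau)}$ is one dimensional, so we may assume that $N_{f(\tau)} = 0$.
Let $e$ be the projection onto $N$ along $M$.

Choose a vertex $x$ of $Q$ that is maximal subject to $N_x \neq 0$.
Then $\partial N_x = 0$, and $\tau$ does not lie over $x$.
Among the vertices of $T$ over $x$ that $e$ does not kill, choose $s$ maximal for $\preceq$; that is, $s \preceq t$ implies $t \preceq s$ for every such vertex $t$.

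Since $e(e(s)) = e(s) \neq 0$, some vertex $t$ occurring in $e(s)$ has $e(t) \neq 0$.
Lemma~\ref{lemma:support} gives $s \preceq t$, and therefore $t \preceq s$.
Since $\partial e(s) = 0$ and $t \neq \tau$, the term $\suc(t)$ must cancel in $\partial e(s)$, so some sibling $u$ of $t$ also occurs in $e(s)$.
Lemma~\ref{lemma:support} gives $s \preceq u$.
Thus $t \preceq s \preceq u$, and $t$ is dominated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
By Lemma~\ref{lemma:tree-modules}, we may take the module to be $\kk_T$.
Starting from $T$, delete the arrow out of a dominated vertex, and repeat as long as the current forest has such a vertex.
By Proposition~\ref{proposition:elder}, the final forest has linearization isomorphic to $\kk_T$.
By Lemma~\ref{lemma:reduced}, its components are reduced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:C}]
First, $\kk_T \in \add(\rep_{H_0}(Q))$ for every tree $T$ over $Q$.
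Indeed, let the root of $T$ lie over $x$.
If $x = \sigma$, use Theorem~\ref{theorem:A}(1).
Otherwise, take two copies of $T$, and join both roots to the first vertex of a copy of the path from $\suc(x)$ to $\sigma$.
The result is a root-preserving tree in which the root of either copy is dominated, so its linearization has $\kk_T$ as a summand by Proposition~\ref{proposition:elder}.

By Theorems~\ref{theorem:A}(1) and~\ref{theorem:B}, each object of $\rep_{H_0}(Q)$ is a direct sum of reduced rooted tree modules.
These are indecomposable by Theorem~\ref{theorem:indecomposable}.
By Krull--Schmidt and the previous paragraph, they are exactly the indecomposables of $\add(\rep_{H_0}(Q))$.

Finally, let $n_x$ be the number of isomorphism classes of reduced trees with root over $x$.
Such a tree is determined by the branches at the predecessors of its root.
By Lemma~\ref{lemma:reduced}, these branches are reduced and pairwise non-isomorphic.
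Hence $n_x \leq \prod_{y \in \pred(x)} 2^{n_y}$, and every $n_x$ is finite, by induction from the sources of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}(2)]
The ``only if'' part follows from Corollary~\ref{corollary:C}.
The ``if'' part follows from the first paragraph of its proof and Lemma~\ref{lemma:tree-modules}.
\end{proof}

The next example, which no proof depends on, shows a complication that the extremal argument avoids: linear endomorphisms can mix incomparable branches.

\begin{example}
Let $Q$ have arrows $a \to x$, $b \to x$, $x \to y$, $c \to y$, and $y \to \sigma$.
Let $T$ have root $\tau$ over $\sigma$ and arrows
\[
x_1 \to y_1 \to \tau, \qquad c_1 \to y_1, \qquad a_1 \to x_2 \to y_2 \to \tau, \qquad b_1 \to x_3 \to y_2,
\]
where each subscripted vertex lies over its letter.
No vertex is dominated.
The map $\psi$ sending $x_1$ to $x_2 - x_3$ and all other vertices to $0$ commutes with $\partial$.
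So $\id + \psi$ is non-zero at the root, and has a non-zero block from the branch at $y_1$ to the branch at $y_2$.
The inductive proof of \cite[Theorem~4.6]{BBS} takes such blocks to be zero, whereas they need only vanish at the roots of the branches.
That induction therefore requires a further step, for example that these blocks lie in the radical of $\rep(Q)$.
\end{example}

\section{Algorithms}
\label{section:algorithms}

As in \cite[Algorithm~1]{BBS}, we evaluate \eqref{equation:preorder} level by level and cut at dominated vertices.
We measure the cost by the number of \emph{leaves}, meaning vertices without predecessors.
This matters for filtered graphs, whose forests of components can have on the order of $|G|^2$ vertices.

\subsection{Decomposing a linearized forest}

\begin{proposition}\label{proposition:algorithm}
Let $F$ be a root-preserving forest over $Q$ with $\ell$ leaves.
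In $O(|F| + \ell^2)$ time, one can delete arrows of $F$ to obtain a forest $F'$ with reduced components and $\kk_{F'} \cong \kk_F$.
\end{proposition}
\begin{proof}
First compute $\preceq$ on $F$.
Then visit every vertex $s$ once, and delete the arrow out of $s$ if $s \preceq t$ for some $t$ that is still a sibling of $s$.

\smallskip
\noindent\emph{Correctness.}
A deletion does not change $\preceq$.
Indeed, it only alters the branches at vertices $w > s$, by removing the branch at $s$.
The new branch at $w$ includes into the old one, and the old one maps to the new one by the endomorphism in the proof of Lemma~\ref{lemma:reduced}.
Both morphisms fix $w$.
So every deletion takes place at a dominated vertex, and Proposition~\ref{proposition:elder} applies.
Deletions create no siblings, so no dominated vertex is left at the end, and Lemma~\ref{lemma:reduced} applies.

\smallskip
\noindent\emph{Complexity.}
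Put $d(v) = |\pred(v)|$, and call $v$ \emph{special} if $d(v) \neq 1$.
The sum of $d(v)-1$ over all non-leaves is at most $\ell$.
So there are at most $2\ell$ special vertices, with at most $2\ell$ predecessors in total.
In particular, at most $2\ell$ vertices have siblings, and the deletions take $O(|F| + \ell^2)$ time once $\preceq$ can be queried in constant time.

The \emph{level} of a vertex is its distance to the root of its component.
Since $F$ is root-preserving, vertices related by $\preceq$ have the same level.
Let $\nu(v)$ be the first special vertex met on descending from $v$, possibly $v$ itself.
Levels and $\nu$ are computed in $O(|F|)$ time.
If $s$ and $t$ are not special and have predecessors $s'$ and $t'$, then \eqref{equation:preorder} shows that $s \preceq t$ if and only if $s' \preceq t'$.
Given $s,t$ of the same level, we may therefore descend from both at once until one becomes special, and the pair reached depends only on $(\nu(s),\nu(t))$.
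So a table indexed by pairs of special vertices answers every query in constant time.

Fill this table from the deepest level upwards, evaluating \eqref{equation:preorder} on those pairs $s,t$ of equal level that have a special member.
One evaluation costs $O\big((1+d(s))(1+d(t))\big)$.
Each level has at most $\ell$ vertices, so the sum of $1+d$ over a level is at most $2\ell$.
Its sum over the special vertices is at most $4\ell$.
The total cost is thus $O(\ell^2)$.
\end{proof}

\subsection{Decomposing the homology of a filtered graph}
A \emph{$Q$-filtered graph} $(G,h)$ is a finite graph $G$ with a map $h$ from its vertices and edges to the vertices of $Q$, such that $h(v) \leq h(\varepsilon)$ whenever $v$ is an endpoint of the edge $\varepsilon$.
Let $G_x$ be the subgraph on which $h \leq x$.
Then $H_0(G,h)$ denotes the representation $x \mapsto H_0(G_x;\kk)$, and $|G|$ is the total number of vertices and edges.

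\begin{proof}[Proof of Theorem~\ref{theorem:D}]
Part (1) follows from Proposition~\ref{proposition:algorithm} and Theorem~\ref{theorem:indecomposable}.

For (2), one depth-first traversal of $Q$ lets us test $\leq$ in constant time.
A graph search in each $G_x$ then builds, in $O(|G|\,|Q|)$ total time, the root-preserving forest $F$ of the diagram $x \mapsto \pi_0(G_x)$.
By Section~\ref{section:proof-A1}, $\kk_F \cong H_0(G,h)$.
A leaf of $F$ over $x$ is a component of $G_x$ all of whose vertices have value $x$.
Distinct leaves therefore have disjoint vertex sets, so $F$ has at most $|G|$ leaves.
Proposition~\ref{proposition:algorithm} and Theorem~\ref{theorem:indecomposable} now give the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
\'A.~J. Alonso and M.~Kerber.
Decomposition of zero-dimensional persistence modules via rooted subsets.
arXiv:2303.06118, 2023.

\bibitem{ARS}
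M.~Auslander, I.~Reiten, and S.~O. Smal\o.
\emph{Representation Theory of Artin Algebras}.
Cambridge University Press, 1995.

\bibitem{BBOS}
U.~Bauer, M.~B. Botnan, S.~Oppermann, and J.~Steen.
On the additive image of 0th persistent homology.
arXiv:2501.09132, 2025.

\bibitem{BBS}
R.~Bindua, T.~Br\"ustle, and L.~Scoccola.
Decomposing zero-dimensional persistent homology over rooted tree quivers.
arXiv:2411.19319, 2024.

\bibitem{Cu}
J.~Curry.
The fiber of the persistence map for functions on the interval.
arXiv:1706.06059, 2017.

\bibitem{HN}
P.~Hell and J.~Ne\v{s}et\v{r}il.
\emph{Graphs and Homomorphisms}.
Oxford University Press, 2004.

\bibitem{KM}
V.~Katter and N.~Mahrt.
Reduced representations of rooted trees.
\emph{J. Algebra}, 413, 2014.

\bibitem{K}
R.~Kinser.
Rank functions on rooted tree quivers.
\emph{Duke Math. J.}, 152(1):27--92, 2010.

\bibitem{MK}
S.~Mishra and A.~Kuber.
Rooted tree modules.
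arXiv:2508.07435, 2025.

\bibitem{Ri}
C.~M. Ringel.
Exceptional modules are tree modules.
\emph{Linear Algebra Appl.}, 275--276:471--493, 1998.

\bibitem{SK}
A.~Sengupta and A.~Kuber.
Generalised tree modules: Hom-sets and indecomposability.
arXiv:2504.18996, 2025.

\end{thebibliography}

\end{document}
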